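\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Alt}{Alt}

\title{Cube tilings of boxes and continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many cubes are needed to tile an $a\times b\times c$ box? We answer this question of Kenyon up to a constant factor, for all integers $a\ge b\ge c$ with $b$ and $c$ coprime. For boxes of bounded aspect ratio we only need $\gcd(a,b,c)=1$, and the answer is $\Theta((\log a)^{3/2})$. This matches the lower bound of Walters. The construction builds on the additive method that Chan, Kontorovich and Pak used for effective resistances.
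\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boxes and cubes}
For positive rationals $a,b,c$, let $\kappa(a,b,c)$ be the smallest number of axis-parallel cubes that tile an $a\times b\times c$ box. The cubes may have arbitrary side lengths, not necessarily integers.

The planar problem is well understood. Dehn \cite{Dehn} proved that a rectangle can be tiled by squares only if its sides are commensurable. Brooks, Smith, Stone and Tutte \cite{BSST} identified such tilings with planar electrical networks. Kenyon \cite[Thm~1]{Ken} showed that for coprime $p<q$, a $p\times q$ rectangle requires at least $\max\{q/p,\log_2q\}$ squares, and that $q/p+O(\log p)$ squares suffice. We prove the three-dimensional counterpart.

\begin{thm}[Main theorem]\label{t:main}
There is a universal constant $C$ such that for all integers $a\ge b\ge c\ge1$,
\[
\kappa(a,b,c)\ \le\ C\max\Big\{\frac{ab}{c^2}\,,\ \frac{a}{\sqrt{bc}}\,(\log c)^{3/2}\Big\}.
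\]
\end{thm}

Both terms are necessary.

\begin{prop}\label{p:lower}
Let $a\ge b\ge c\ge 1$ be integers. If $\gcd(b,c)=1$, then
\[
\kappa(a,b,c)\ \ge\ \max\Big\{\frac{ab}{c^2}\,,\ \frac{a}{\sqrt{bc}}\,(\log_2 c)^{3/2}\Big\}.
\]
If $\gcd(a,b,c)=1$, then $\kappa(a,b,c)\ge\frac ca\big(\frac12\log_2a\big)^{3/2}$.
\end{prop}

The exponent $3/2$ in the lower bound, and its proof by cross-sections, are due to Walters \cite{Wal}. We include the argument in \S\ref{ss:lower} to record the dependence on the shape of the box.

\subsection{Kenyon's problem}
The order of $\kappa(a,b,c)$ is Problem~3 in \cite{Ken}, where Kenyon notes that none of his methods apply. Laczkovich asked the same question in every dimension $d$, see \cite{Wal}. The main obstacle, already noted in \cite{BSST}, is that the network model has no satisfactory analogue in space.

The best previous bounds known to us are those of Walters \cite{Wal}. For a box with coprime sides and longest side $n$, they are $\Omega((\log n)^{d/2})$ and $(\log n)^{O(d)}$, aside from the effect of the aspect ratio; we quote them from the account in \cite[\S1]{KL}. Theorem~\ref{t:main} closes this gap for $d=3$. Keleti, Lacina, Liu, Liu and Tuir\'an Rangel \cite{KL} give logarithmic lower bounds for the related problem in which the sides of the \emph{tiles} are coprime.

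\subsection{Connections to continued fractions}
Our starting point is the method of Chan, Kontorovich and Pak \cite{CKP} for building a small planar graph with a prescribed effective resistance. They write a rational number as a sum of fractions with cheap continued fractions, using a theorem of Bourgain \cite{Bou}. They shift the summands to make them positive, realize each one by a gadget, and add the gadgets. Plane duality turns small ratios into large ones, which leave room for the shifts. (Kenyon \cite{Ken} also splits ratios into sums, by way of Hall's theorem.)

This scheme applies to \emph{bars}, that is, boxes with two equal sides. Stacking bars $1\times1\times y$ adds the values of $y$. In place of duality, a thin bar is similar to a wide plate $y^{-1}\times y^{-1}\times1$. However, a square of side $s$ in a cross-section now costs about $1/s$ cubes. So we must control the sizes of the squares as well as their number, and we replace Bourgain's decomposition by a sequence of decompositions that do this.

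A box is \emph{fat} if its aspect ratio (longest side over shortest side) is at most $2$. Scale a rational box $B$ so that its sides are integers with greatest common divisor $1$. The \emph{height} $h(B)$ is the logarithm of the longest side. Define
\[
F(H):=\max_{B\text{ fat},\ h(B)\le H}\ \frac{\kappa(B)}{(1+h(B))^{3/2}}\,,\qquad
\sigma(q):=\max\big\{\kappa(1,1,x)\,:\,x\in\tfrac1q\Z\cap[1,2]\big\}.
\]
The function $F$ is finite, nondecreasing and at least $1$.

\begin{thm}\label{t:bars}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that for all sufficiently large $H$ and all $q\le e^H$,
\[
\sigma(q)\ \le\ \big(\varepsilon F(H^{4/5})+C_\varepsilon\big)H^{3/2}.
\]
\end{thm}

To pass from bars to general boxes, we treat lengths as formal symbols. Let $V$ be a finite-dimensional $\Q$-vector space and let $\nu:V\to\R$ be $\Q$-linear. Call $v\in V$ \emph{positive} if $\nu(v)>0$. A \emph{formal box} is a product of intervals $[x,x']$ with $x,x'\in V$ and positive \emph{sides} $x'-x$. It is \emph{degenerate} if its three sides are linearly dependent over $\Q$. A \emph{formal tiling} is a finite family of formal boxes that becomes a tiling of the given box under every linear map $V\to\R$ sufficiently close to $\nu$.

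\begin{thm}\label{t:formal}
Let $a,b,c,s_1,\dots,s_n\in V$ be positive, and suppose that
\[
a\wedge b\wedge c\ =\ \sum_{i=1}^n s_i\wedge f_i\wedge g_i
\]
for some $f_i,g_i\in V$. Then the box $a\times b\times c$ has a formal tiling by degenerate boxes and $n$ further boxes $B_1,\dots,B_n$. The sides of $B_i$ lie in the span of $s_i,f_i,g_i$, and the aspect ratio of $B_i$ under $\nu$ is less than $2$.
\end{thm}

This extends to sums the criterion of Feshchenko, Radchenko, Radzivilovsky and Tantsiura \cite[Thm~2]{FRRT}, by which a box can be cut into bars if and only if its sides are linearly dependent over $\Q$.

We apply Theorem~\ref{t:formal} to an identity in the spirit of Toom--Cook multiplication. It trades a box of height $H$ for $O(K)$ boxes of height $O(H/K)$ and boundedly many bars. Since $K\cdot K^{-3/2}\to0$, Theorem~\ref{t:bars} then gives the following.

\begin{thm}\label{t:fat}
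The function $F$ is bounded. That is, every fat box $B$ has $\kappa(B)=O\big((1+h(B))^{3/2}\big)$.
\end{thm}

Theorem~\ref{t:main} follows from Theorem~\ref{t:fat} by a further round of additive decompositions.

\section{Preliminaries}

\subsection{Basic definitions}
We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. Let $e(\theta)=e^{2\pi i\theta}$, and let $\|\theta\|$ be the distance from $\theta$ to $\Z$.

The function $\kappa$ is symmetric, invariant under scaling, and subadditive in each variable. A box of aspect ratio at most $\lambda$ can be cut into at most $\lambda^3$ congruent fat boxes. So if its height is at most $H$, then it is tiled by
\begin{equation}\label{eq:fat}
O_\lambda\big(F(H+3\log\lambda)\,(1+H)^{3/2}\big)
\end{equation}
cubes. A bar $s\times s\times\ell$ with $\ell\ge s$ can be cut into at most $\ell/s$ cubes and one fat box.

\subsection{Sums and shifts}
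For a positive integer $r$, cutting the base into $r^2$ squares gives $\kappa(1,1,x)\le r^2\kappa(1,1,rx)$. Removing unit cubes from the latter bar, we get
\begin{equation}\label{eq:sigma}
\kappa(1,1,x)\ll_\lambda\sigma(q)\qquad\text{for all }x\in\tfrac1q\Z\cap[1/\lambda,\lambda].
\end{equation}
Note also that $\sigma(q')\le\sigma(q)$ when $q'\mid q$.

\begin{lemma}\label{l:sum}
Let $\beta\ge1$. Suppose that every element of $\frac1q\Z$ is congruent modulo $1$ to a sum of at most $k$ numbers $y\in(0,2]$ with $\kappa(1,1,y)\le\beta$. Then $\sigma(q)\ll_k\beta$.
\end{lemma}

\begin{proof}
For $x\in\frac1q\Z\cap[1,2]$, the number $2kx$ is the sum of at most $k$ such numbers and an integer in $[0,4k]$. Hence $\kappa(1,1,x)\le4k^2(k\beta+4k)$.
\end{proof}

\begin{lemma}\label{l:mediant}
If $s,s'$ are positive integers with $\frac12\le s/s'\le2$, then $\kappa\big(1,1,\frac{s}{s+s'}\big)\ll\sigma(s)+\sigma(s')$.
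\end{lemma}

\begin{proof}
We have $\kappa(s+s',s+s',s)\le\kappa(s,s,s)+2\kappa(s,s,s')+\kappa(s',s',s)$. Now use \eqref{eq:sigma}.
\end{proof}

\subsection{Ladders}
Our basic gadget is a tiling of a strip by squares of comparable sizes. It comes from negative continued fractions with digits $3$ and $4$, through the following consequence of Selberg's theorem.

\begin{thm}[Alon--Buci\'c--Gishboliner {\cite[Thm~3.1]{ABG}}]\label{t:ABG}
For every sufficiently large $N$ and all coprime integers $u,u'$, there are $n=O(\log N)$ and $c_1,\dots,c_n\in\{3,4\}$ such that the sequence $v_0=0$, $v_1=1$, $v_{i+1}=c_iv_i-v_{i-1}$ satisfies $(v_{n+1}-v_n,\,v_n)\equiv(u,u')\pmod N$.
\end{thm}

In \cite{ABG} this is stated for products of the matrices $\left(\begin{smallmatrix}c_i-1&c_i-2\\1&1\end{smallmatrix}\right)$, which send $(v_i-v_{i-1},v_{i-1})$ to $(v_{i+1}-v_i,v_i)$. Put $\eta:=10^{-4}$.

\begin{lemma}\label{l:ladder}
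There is a constant $C_0$ such that for all $q\ge2$ and $x\in\frac1q\Z$ with $x\ge C_0\log q$, the rectangle $x\times1$ can be tiled by squares whose sides lie in $\frac\eta q\Z$ and are at least $\eta$.
\end{lemma}

\begin{proof}
Write $x=r/q$. Theorem~\ref{t:ABG}, with $N$ a constant multiple of $q^2$, gives a sequence with $n\ll\log q$, $v_n\equiv1$ and $v_{n+1}\equiv-rq\pmod{q^2}$. Let $M$ be the $n\times n$ tridiagonal matrix with diagonal $c_1,\dots,c_n$ and entries $-1$ next to the diagonal. For $v=(v_1,\dots,v_n)$ we have $Mv=(0,\dots,0,v_{n+1})\in q\Z^n$.

Choose a shift $\epsilon\in\frac1{100}\Z^n$ so that $s:=v/q+\epsilon$ has $s_i\in[0.51,0.52)$ for even $i$ and $s_i\in[0.48,0.49)$ for odd $i$. Let $g_i\in[1,4]$ be the row sums of $M$, and put $\beta=Ms$ and $\alpha_i=g_i-\beta_i$. Then $\alpha_i,\beta_i\in\frac1{100}\Z$, and
\begin{equation}\label{eq:kirch}
\beta_i(1-s_i)-\alpha_is_i\ =\ \beta_i-g_is_i\ =\sum_{j=i\pm1,\ 1\le j\le n}(s_i-s_j).
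\end{equation}
Since $0.02<|s_i-s_{i+1}|<0.04$, it follows that $\alpha_i,\beta_i\ge0.4$.

In the strip $[0,\infty)\times[0,1]$, place the rectangles $\beta_i(1-s_i)\times(1-s_i)$ consecutively along the top, and the rectangles $\alpha_is_i\times s_i$ consecutively along the bottom. All widths exceed $0.19$. By \eqref{eq:kirch}, the right ends of the two $i$-th rectangles differ by $s_i-s_{i+1}$ for $i<n$, and they coincide for $i=n$. So the rectangles do not overlap, and the gaps between them are squares of side $|s_i-s_{i+1}|$. The top and bottom rectangles are tiled by squares of side $(1-s_i)/100$ and $s_i/100$, respectively.

We have tiled a rectangle $x_0\times1$, where $x_0=\sum\beta_i-s\cdot Ms\le4n$. Modulo $\eta\Z$,
\[
x_0\equiv-s\cdot Ms\equiv-v_nv_{n+1}/q^2\equiv x.
\]
For $C_0$ large we have $x\ge x_0$, and the rest is tiled by squares of side $\eta$.
\end{proof}

Fix an integer $C_1\ge\max\{4C_0,4\}$.

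\begin{lemma}\label{l:strips}
Let $m\ge1$, let $Q$ be a product of distinct primes $p\le e^m$, and let $J\ge C_1m$ be an integer. Every $x\in\frac1Q\Z$ is congruent modulo $\frac1J\Z$ to a sum $\sum_{p\mid Q}x_p$ with $x_p\in\frac1{pJ}\Z\cap[\frac1J,\frac2J)$. Each rectangle $x_p\times1$ can be tiled by squares whose sides lie in $\frac{\eta}{pJ}\Z$ and are at least $\eta/J$.
\end{lemma}

\begin{proof}
Expand $x$ in partial fractions, and shift each term by a multiple of $1/J$ into $[\frac1J,\frac2J)$. Then $x_p=i/(pJ)$ with $p\le i<2p$. The reciprocal $1/x_p$ lies in $\frac1i\Z$ and exceeds $J/2\ge C_0\log i$. Apply Lemma~\ref{l:ladder} to it, and scale by $x_p$.
\end{proof}

\subsection{Sums of smooth numbers}
The next lemma is a standard application of Vinogradov's bilinear bound.

\begin{lemma}\label{l:bilinear}
Let $Y$ be sufficiently large, let $1\le k\le(\log Y)^{0.95}$ be an integer, and put $z=Y^{1/k}$. There is $W\in[Y^{1.8},Y^2]$ with the following property. For every prime $P\in(Y,2Y]$, every residue modulo $P$ is a sum of three integers in $[W,4W)$, each a product of $2k$ distinct primes in $(z/2,z]$.
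\end{lemma}

\begin{proof}
Split the primes in $(z/2,z]$ into two classes of size at least $z/(7\log Y)$. Each class gives at least $(z/(7k\log Y))^k=Y^{1-o(1)}$ products of $k$ distinct primes, all at most $Y$. By pigeonhole, we can select sets $\mathcal U\subset[U,2U)$ and $\mathcal V\subset[V,2V)$ of such products, one from each class, with $U,V\le Y$ powers of $2$ and $|\mathcal U|,|\mathcal V|\ge Y^{0.9}$. Put $W=UV$.

For $\xi\not\equiv0\pmod P$, the Cauchy--Schwarz inequality and Parseval's identity bound the average of $e(\xi uv/P)$ over $\mathcal U\times\mathcal V$ by $(P/|\mathcal U||\mathcal V|)^{1/2}\ll Y^{-0.4}$. The sum over $\xi\not\equiv0$ of the cubes of these bounds is less than $1$. So every residue is a sum of three products $uv$.
\end{proof}

\section{Proofs of results}

\subsection{Proof of Theorem~\ref{t:bars}}
Fix an integer $A\ge1$, and let the integer $m$ be large in terms of $A$. Put
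\[
R=Am,\qquad Y=2^{m^3},\qquad\Phi=F(m^{3.1}),\qquad\Psi=(A\Phi+A^3)\,m^6.
\]
In this subsection, implied constants do not depend on $A$, and $o(1)$ refers to $m\to\infty$. We show that
\begin{equation}\label{eq:goal}
\sigma(q)\ll\Psi\qquad\text{for all }q\le Y^R.
\end{equation}
This suffices. Indeed, given a large $H$, take the least $m$ with $Y^R\ge e^H$. Then $Am^4\asymp H$ and $m^{3.1}\le H^{4/5}$, so $\Psi\ll\big(A^{-1/2}F(H^{4/5})+A^{3/2}\big)H^{3/2}$. It remains to choose $A$ large in terms of $\varepsilon$.

The following lemmas reach \eqref{eq:goal} by enlarging the set of denominators step by step.

\begin{lemma}\label{l:plate}
Let $Q$ be a product of $2m^2$ distinct primes, each at most $e^m$, and let $x\in\frac1Q\Z\cap[25R,400R]$. Then $\kappa(x,x,1)\ll(\Phi+A^2)m^5$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:strips} with $J=C_1m$ gives $x=z+\ell$, where $z=\sum x_p\le m$, $\ell\in\frac1J\Z$ and $1\le\ell\ll Am$. Cut the square $x\times x$ into four rectangles accordingly.

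The box $\ell\times\ell\times1$ is tiled by $\ell^2J^3\ll A^2m^5$ cubes of side $1/J$.

Group the $x_p$ into $m$ blocks of $2m$ terms, with sums $z_1,\dots,z_m$. Then $z_i\asymp1$, and each box $z_i\times z_j\times1$ has height $O(m^2)$. By \eqref{eq:fat}, we get $\kappa(z,z,1)\ll m^2\cdot\Phi m^3$.

Finally, consider the two boxes $z\times\ell\times1$. The face $z\times1$ is tiled by squares of sides $s\gg1/m$, so there are $O(m^3)$ of them. Each bar $s\times s\times\ell$ splits into $O(Am^2)$ cubes and a fat box of height $O(m)$. The total cost is $O(Am^5+\Phi m^{9/2})$.
\end{proof}

Call a positive integer \emph{nice} if it has the form $s_0w$, where $s_0\le Y^{101}$ and $w$ is a product of at most $R$ distinct primes in $(Y,2Y]$.

\begin{lemma}\label{l:nice}
If $s$ is nice, then $\sigma(s)\ll\Psi$.
\end{lemma}

\begin{proof}
Take $W$ from Lemma~\ref{l:bilinear} with $k=m^2$, and let $Z$ be the power of $2$ in $[100RW/Y,\,200RW/Y)$. Let $P\in(Y,2Y]$ be prime, and let $u\in[W,4W)$ be a product of primes as in that lemma. Then $y=u/(PZ)$ lies in $[\frac1{400R},\frac1{25R}]$, and $1/y\in\frac1u\Z$. Lemma~\ref{l:plate} gives
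\[
\kappa(1,1,y)=\kappa(1/y,1/y,1)\ll(\Phi+A^2)m^5.
\]
By Lemma~\ref{l:bilinear}, every element of $\frac1P\Z$ is congruent modulo $\frac1Z\Z$ to a sum of three such numbers $y$.

Now let $s=s_0w$ and $x\in\frac1s\Z\cap[1,2]$. Apply the above to the partial fractions of $x$ at the primes $P\mid w$ with $P\nmid s_0$. This writes $x$ as the sum of at most $3R$ numbers $y$ and a remainder $x'\in[0.88,2]$ whose denominator divides $s_0^2Z$. The bar $1\times1\times x'$ has height $O(m^3)$, so it costs $O(\Phi m^{9/2})$ cubes. Adding up gives the result.
\end{proof}

Put $X=Y^{R+2}$ and $N=XY$.

\begin{lemma}\label{l:two}
All but at most $NY^{-3/2}$ integers in $[5N/2,7N/2]$ have at least $NY^{-0.01}$ representations as $s+s'$ with nice $s,s'\in(N,2N]$.
\end{lemma}

\begin{proof}
Take disjoint sets $\mathcal P_1,\dots,\mathcal P_R$ of primes in $(Y,2Y]$, each of size at least $Y/(3R\log Y)$. Let $w=p_1\cdots p_R$, where the $p_i\in\mathcal P_i$ are independent and uniform. Note that $w\le(2Y)^R\le N/Y^2$. Let $g$ be the indicator function of the integers in $(N,2N]$. Let $f_w(s)=w\,g(s)$ if $w\mid s$, and $f_w(s)=0$ otherwise. Put $f=\mathbb E f_w$.

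The function $f$ is supported on nice integers. An integer $s\le2N$ has at most $R+3$ prime factors greater than $Y$, so
\[
f(s)\le(R+3)^3(6R\log Y)^R=Y^{o(1)}.
\]

Write $\hat f(\theta)=\sum_sf(s)e(s\theta)$ and $S_w=\sum_{N<uw\le2N}e(uw\theta)$. Then $\hat f_w=wS_w$ and $\hat g=S_w\sum_{0\le j<w}e(j\theta)+O(w)$. Therefore
\[
|\hat f_w(\theta)-\hat g(\theta)|\ \ll\ w+w\,|S_w|\min\{1,w\|\theta\|\},\qquad |S_w|\le\|w\theta\|^{-1}.
\]
This is $O(N/Y)$ if $\|w\theta\|>\frac1{8Y}$, and also if $\|w\theta\|=w\|\theta\|$. In all cases the left-hand side is $O(N)$.

Call a prime $p\in(Y,2Y]$ \emph{bad} for $\alpha\in\R$ if $\|p\alpha\|\le\frac1{8Y}$ and $\|p\alpha\|\ne p\|\alpha\|$. In that case $|\alpha-i/p|<\frac1{8Y^2}$ for some integer $i$ not divisible by $p$. Two such fractions with different denominators are at least $\frac1{4Y^2}$ apart, so at most one prime is bad for $\alpha$. Hence, with probability at least $1-\sum1/|\mathcal P_i|$, no $p_i$ is bad for $p_1\cdots p_{i-1}\theta$. On this event, $\|w\theta\|\le\frac1{8Y}$ implies $\|w\theta\|=w\|\theta\|$, by descending induction on $i$.

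We conclude that $|\hat f-\hat g|\le NY^{-1+o(1)}$ everywhere. By Parseval's identity,
\[
\sum_n|f*f(n)-g*g(n)|^2\ \le\ \sup|\hat f-\hat g|^2\sum_s(f(s)+g(s))^2\ \le\ N^3Y^{-2+o(1)}.
\]
On $[5N/2,7N/2]$ we have $g*g\ge N/3$. So $f*f\ge N/6$ there, with at most $NY^{-2+o(1)}$ exceptions. Since $f\le Y^{o(1)}$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:most}
We have $\sigma(D)\ll\Psi$ for all but at most $X/10$ integers $D\in(X,2X]$.
\end{lemma}

\begin{proof}
Write $D=D_0D_1$, where the prime factors of $D_0$ are at most $4Y$ and those of $D_1$ exceed $4Y$. The mean of $\log D_0$ is at most $2\sum_{p\le4Y}\frac{\log p}{p-1}\le3\log Y$. So after discarding at most $X/33$ values of $D$, we may assume $D_0\le Y^{99}$.

Each $D$ has at least $Y/2-1$ multiples $\ell D$ in $[5N/2,7N/2]$, all with $\ell<4Y$. The product $\ell D$ is an exception in Lemma~\ref{l:two} for at most $4Y\cdot NY^{-3/2}$ pairs $(\ell,D)$. So after discarding at most $16XY^{-1/2}$ more values, we may assume that $D$ has fewer than $Y/4$ exceptional multiples. Let $\Omega$ be the set of pairs of nice $s,s'\in(N,2N]$ with $D\mid s+s'$. Then $|\Omega|\gg DY^{1.99}$.

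For $(s,s')\in\Omega$, put $\ell=(s+s')/D$. As $\ell<4Y$, we can define $\rho:=s\,(\ell D_0)^{-1}\in\Z/D_1\Z$, and then
\begin{equation}\label{eq:rho}
\frac{s}{s+s'}\equiv\frac{\rho}{D_1}\quad\text{modulo }\tfrac1{\ell D_0}\Z.
\end{equation}
Let $\mu$ be the distribution of $\rho$ for a uniform pair in $\Omega$. We claim that $\mu*\mu*\mu$ has full support.

For fixed $\ell$ and $\rho$ there are at most $2N/D_1$ choices of $s$. Thus $\mu\ll Y^{0.01}/D_1$, and $\sum_\xi|\hat\mu(\xi)|^2\ll Y^{0.01}$.

Next let $\xi\ne0$ in $\Z/D_1\Z$, and put $\xi'=\xi D_0^{-1}$. Write $s=iD+r$ and $s'=jD-r$ with $0\le r<D$. Then $1\le i,j\le2Y$ and $\ell=i+j$. With a bar denoting the inverse modulo $D_1$,
\[
|\Omega|\,\hat\mu(\xi)=\sum_{r=0}^{D-1}\ \sum_{i,j=1}^{2Y}\alpha_r(i)\beta_r(j)\,e\big(\xi'r\,\overline{(i+j)}/D_1\big)
\]
for some functions $\alpha_r,\beta_r$ with values in $\{0,1\}$. Apply H\"older's inequality in $r$, apply the Cauchy--Schwarz inequality in $i$ and in $j$, and sum over $r$. This gives
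\[
|\Omega|^4|\hat\mu(\xi)|^4\ \le\ D^4(2Y)^4\cdot\#\{(i,i',j,j')\,:\,\xi\Delta\equiv0\bmod D_1\},
\]
where $\Delta=\overline{i+j}+\overline{i'+j'}-\overline{i'+j}-\overline{i+j'}$. Fix a prime $p$ dividing $D_1/\gcd(\xi,D_1)$. Every counted quadruple has $p\mid\Delta$, that is,
\[
p\mid(i+i'+j+j')(i-i')(j-j').
\]
Since $p>4Y$, there are $O(Y^3)$ such quadruples. Hence $|\hat\mu(\xi)|\ll Y^{-0.24}$. It follows that $\sum_{\xi\ne0}|\hat\mu(\xi)|^3<1$, which proves the claim.

By the claim and \eqref{eq:rho}, every element of $\frac1D\Z$ is congruent modulo $1$ to a sum of seven numbers. Three have the form $s/(s+s')$ with $(s,s')\in\Omega$. The other four can be taken in $[1,2]$, with nice denominators $\ell D_0$ or $D_0$. Lemmas~\ref{l:mediant}, \ref{l:nice} and~\ref{l:sum} now give $\sigma(D)\ll\Psi$.
\end{proof}

We can now prove \eqref{eq:goal}. Given $q\le Y^R$, choose a multiple $n$ of $q$ in $(2.99X,3X]$. Let $T$ be the set of $s\in(X,n-X)$ such that both $s$ and $n-s$ satisfy the bound in Lemma~\ref{l:most}. Then $|T|\ge0.78X$, and $\kappa(1,1,s/n)\ll\Psi$ for $s\in T$ by Lemma~\ref{l:mediant}.

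For an integer $k\in[2.6X,3.4X]$, the sets $T$ and $k-T$ lie in a common interval of length $1.4X$, so they intersect. Thus $T+T$ contains all these $k$, and every residue modulo $n$ is a sum of eight elements of $T$. By Lemma~\ref{l:sum}, we get $\sigma(q)\le\sigma(n)\ll\Psi$. \qed

\subsection{Proof of Theorem~\ref{t:formal}}
We first tile one horizontal layer, using boundary words as in the work of Conway and Lagarias \cite{CL}. The group that arises is a variant of Sidki's weak commutativity group \cite{Sid}.

For a $\Q$-vector space $U$, let $\Gamma$ be the monoid generated by letters $\sx(u),\sy(u)$ for $u\in U$, with the relations
\begin{gather*}
\sx(0)=\sy(0)=1,\qquad\sx(u)\sx(v)=\sx(u+v),\qquad\sy(u)\sy(v)=\sy(u+v),\\
\sx(u)\sy(v)=\sy(v)\sx(u)\quad\text{whenever }u\wedge v=0.
\end{gather*}
It is a group.

\begin{lemma}\label{l:group}
Commutators in $\Gamma$ are central, and $u\wedge v\mapsto[\sx(u),\sy(v)]$ extends to a homomorphism $\bigwedge^2U\to\Gamma$.
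\end{lemma}

\begin{proof}
Put $p(u)=\sx(u)\sy(-u)$ and $q(u)=\sx(u)\sy(u)$. The commutation of $\sx(u+v)$ and $\sy(u+v)$ reads $\sx(u)q(v)\sy(u)=\sy(u)q(v)\sx(u)$, which says that $p(u)$ commutes with $q(v)$. So the subgroups $P=\langle p(u)\rangle$ and $Q=\langle q(u)\rangle$ commute elementwise. They generate $\Gamma$, since $\sx(2u)=p(u)q(u)$ and $\sy(2u)=p(-u)q(u)$.

From $1=[\sx(2u),\sx(2v)]=[p(u),p(v)]\,[q(u),q(v)]$ we see that both factors lie in $P\cap Q$, which is central. Thus $\Gamma$ is abelian modulo its center. Hence $[\sx(u),\sy(v)]$ is biadditive, and it is trivial for $u=v$. Exterior squares of $U$ over $\Z$ and over $\Q$ coincide, so the result follows.
\end{proof}

\begin{lemma}\label{l:layer}
Let $a,b,c\in V$ be positive, and let $x_j,y_j\in V$ satisfy
\[
0<\nu(x_0)<\dots<\nu(x_n)<\nu(a),\qquad0<\nu(y_0)<\dots<\nu(y_n)<\nu(b).
\]
Let $R_j=[x_{j-1},x_j]\times[y_{j-1},y_j]$, with sides $u_j,v_j$. Suppose that $a\wedge b=\sum_{j\in I}u_j\wedge v_j$ for some $I\subseteq\{1,\dots,n\}$. Then $[0,a]\times[0,b]$ has a formal tiling by the $R_j$ with $j\in I$ and by rectangles $u\times v$ with $u\wedge v\wedge c=0$.
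\end{lemma}

\begin{proof}
Take $U=V/\Q c$. The lifts to $V$ of any element of $U$ have $\nu$-values dense in $\R$.

A \emph{staircase} is a path in $V^2$ from $(0,0)$ to $(a,b)$, made of horizontal and vertical steps of positive formal length. Its \emph{word} records the steps as letters $\sx(u)$ and $\sy(v)$, with lengths taken in $U$. We allow three moves: split a step, merge two consecutive parallel steps, and \emph{flip} a horizontal step $u$ followed by a vertical step $v$ into the opposite order. A flip is \emph{legal} if $u\wedge v\wedge c=0$. If a sequence of moves takes the staircase $\sx(a)\sy(b)$ to $\sy(b)\sx(a)$, then the rectangles swept by the flips form a formal tiling. Indeed, all steps stay positive when $\nu$ is perturbed.

For a word $w$, put $\widehat w=\sy(0)\sx(0)\,w\,\sy(0)\sx(0)$. We claim that if $w=w'$ in $\Gamma$, then legal moves take any staircase with word $\widehat w$ to some staircase with word $\widehat{w'}$. It is enough to realize each defining relation in both directions.

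By density, a step can be split according to any decomposition of its class in $U$. So the additive relations are available. A letter $\sx(0)$ can travel to the right past any letter, by a legal flip or by merging and splitting. Likewise $\sy(0)$ can travel to the left. We can therefore insert $\sx(0)$ anywhere in $w$ by splitting it off the second letter of $\widehat w$, and delete it by merging it into the last letter. The other two padding letters do the same for $\sy(0)$. Finally, for $u\wedge v=0$, the reverse of a flip is obtained as
\[
\sy(v)\sx(u)\ \to\ \sx(u)\sx(-u)\sy(v)\sx(u)\ \to\ \sx(u)\sy(v)\sx(-u)\sx(u)\ \to\ \sx(u)\sy(v).
\]
This proves the claim.

Choose a word $w_0$ such that
\[
w^-:=\sx(x_0)\sy(y_0)\,\sx(u_1)\sy(v_1)\cdots\sx(u_n)\sy(v_n)\,w_0
\]
equals $\sx(a)\sy(b)$ in $\Gamma$. Let $w^+$ be obtained by interchanging $\sx(u_j)$ and $\sy(v_j)$ for all $j\in I$. By Lemma~\ref{l:group} and the hypothesis, $w^+=\sy(b)\sx(a)$ in $\Gamma$.

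Start from the staircase $\sx(a)\sy(b)$. Split off letters $\sx(0),\sy(0)$ and move them into place as padding. Pass to $\widehat{w^-}$ by the claim, and make the flips for $j\in I$. Then pass to the padded word $\sy(b)\sx(a)$, move the letters $\sy(0)$ left and the letters $\sx(0)$ right, and merge.

This gives a tiling as required, except that the corners $(x_j,y_j)$ are replaced by points $(x_j',y_j')$. These are congruent to $(x_j,y_j)$ modulo $\Q c$ and satisfy the same inequalities. Take an increasing homeomorphism $\phi$ of $[0,\nu(a)]$ with $\phi(\nu(x_j'))=\nu(x_j)$. Replace each of the finitely many first coordinates $x$ in our staircases by an element of $x+\Q c$ whose value is very close to $\phi(\nu(x))$. In doing so, keep $0$ and $a$, and replace $x_j'$ by $x_j$. Treat the second coordinates in the same way. All steps remain positive and keep their classes in $U$, so the new sequence of moves gives the required tiling.
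\end{proof}

We turn to the theorem. A \emph{column} is a formal box $u\times v\times[z,z']$ whose horizontal position is not yet specified. Its \emph{load} is the function $V\to\bigwedge^2V$ equal to $u\wedge v$ at $z'$, to $-u\wedge v$ at $z$, and to zero elsewhere.

Let $w_i=\epsilon_is_i$ for small positive rationals $\epsilon_i$ such that the $\nu(w_i)$ are distinct. Choose $u_i\in f_i/\epsilon_i+\Q s_i$ and $v_i\in g_i+\Q s_i$ with values within $10\%$ of $\nu(w_i)$. Let $B_i$ be the column $u_i\times v_i\times[0,w_i]$, so that $u_i\wedge v_i\wedge w_i=s_i\wedge f_i\wedge g_i$. Choose a finite set of \emph{levels} in $V$ that spans $V$, contains $0$, $c$ and all $w_i$, and has distinct values in $[0,\nu(c)]$.

Let $G$ be the load of $a\times b\times[0,c]$ minus the loads of all the $B_i$. By the hypothesis,
\begin{equation}\label{eq:balance}
\sum_zG(z)=0,\qquad\sum_zG(z)\wedge z=0.
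\end{equation}
For levels $z,z'$ with $d=z'-z$ positive and any $u\in V$, consider the function equal to $u\wedge d$ at $z'$ and to $-u\wedge d$ at $z$. It satisfies \eqref{eq:balance}. It is the load of the degenerate column $(u/\epsilon+\lambda d)\times\epsilon d\times[z,z']$, and suitable $\epsilon,\lambda\in\Q$ make both horizontal sides positive and as small as we wish.

We claim that $G$ is a sum of such loads. Choose a basis $e_1,\dots,e_r$ of $V$ among the levels, and put $e_0=0$. For any other level $z$, the vectors $z-e_i$ span $V$. So $G(z)$ is a sum of terms $u\wedge(z-e_i)$, and subtracting the corresponding loads removes $z$ from the support. We may thus assume that $G$ is supported on $e_0,\dots,e_r$.

By \eqref{eq:balance}, such a $G$ is determined by the tensor $\sum_iG(e_i)\ot e_i$, which lies in the kernel of $\bigwedge^2V\ot V\to\bigwedge^3V$. This kernel is spanned by the tensors $(u\wedge d)\ot d$. These are quadratic in $d$, so it suffices to take $d=e_i-e_j$ with $0\le i,j\le r$. Such tensors correspond to loads of the above kind, and the claim follows.

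We now have the columns $B_i$ and finitely many degenerate columns, with total load equal to that of the whole box. Their bases are small, so we can place them corner to corner along a diagonal, as in Lemma~\ref{l:layer}. Let $z,z'$ be consecutive levels. Summing the loads over $z'$ and all higher levels shows that $a\wedge b=\sum u\wedge v$, where the sum is over the columns $u\times v$ that cross the layer $[z,z']$. Lemma~\ref{l:layer}, with $z'-z$ in the role of $c$, fills the rest of this layer with degenerate boxes. \qed

\subsection{Proof of Theorem~\ref{t:fat}}
Let $K$ be a positive integer. Let $\mathcal R$ be the $\Q$-algebra generated by indeterminates $t$ and $a_k,b_k,c_k$, together with the inverses $r_k=(t+k)^{-1}$, for $1\le k\le K$. Put $a=\sum a_k$, $b=\sum b_k$ and $c=\sum c_k$.

A \emph{digit} is a rational linear combination of $1$, $t$ and the elements $(t+k)a_k$, $(t+k)b_k$, $(t+k)c_k$. Let $L_k$ be the span of all products of at most four factors, each a digit or $r_k$.

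\begin{lemma}\label{l:identity}
There is a universal constant $C_2$ such that for every algebra homomorphism $\nu:\mathcal R\to\R$, we can write
\[
a\wedge b\wedge c=\sum_{i=1}^ns_i\wedge s_if_i\wedge s_ig_i\qquad\text{with }n\le C_2K,
\]
where $\nu(s_i)>0$, and $f_i,g_i\in L_k$ for some $k=k(i)$.
\end{lemma}

\begin{proof}
Work in the algebra $\mathcal R^{\ot3}$ over $\Q$. Let $\Alt$ be the signed sum over the six permutations of the factors, and identify $f\wedge g\wedge h$ with $\Alt(f\ot g\ot h)$. Write $f_{(i)}$ for $f$ placed in the $i$-th factor, and put $t_{ij}=t_{(i)}-t_{(j)}$. Then $f\wedge g\wedge h$ is the determinant with rows $(f_{(i)},g_{(i)},h_{(i)})$.

Call a tensor \emph{elementary} if it equals $(1\wedge f\wedge g)\cdot(u\ot v\ot w)$, where $f,g$ lie in the same $L_k$ and $u,v,w\in\mathcal R$ are arbitrary. Applying $\Alt$ to it gives
\begin{equation}\label{eq:alt}
(1\wedge f\wedge g)\cdot\sum_{\pi\in S_3}\pi(u\ot v\ot w),
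\end{equation}
a sum of six elementary tensors. For every $s_0$, the sum over $\pi$ equals
\[
\sum_{\epsilon\in\{0,1\}^3}(-1)^{3-\epsilon_1-\epsilon_2-\epsilon_3}(s_0+\epsilon_1u+\epsilon_2v+\epsilon_3w)^{\ot3}.
\]
Taking $s_0$ to be a large rational, we write \eqref{eq:alt} as a sum of eight terms $\pm s\wedge sf\wedge sg$ with $\nu(s)>0$. Since $\Alt(a\wedge b\wedge c)=6\,a\wedge b\wedge c$, it suffices to write $a\wedge b\wedge c$ as a sum of $O(K)$ elementary tensors.

Expanding a $4\times4$ determinant with a repeated row gives
\begin{equation}\label{eq:det}
f\wedge g\wedge h=f_{(1)}(1\wedge g\wedge h)+g_{(1)}(1\wedge h\wedge f)+h_{(1)}(1\wedge f\wedge g).
\end{equation}
So by symmetry it is enough to treat $1\wedge a\wedge b=\sum_{k,l}\Alt(a_k\ot b_l\ot1)$. We use three kinds of tensors $E$ for which $\Alt E$ is a sum of $O(1)$ elementary tensors.

(i) $E=f\ot g\ot h$ with $f,g,h\in L_k$. This follows from \eqref{eq:det}.

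(ii) $E=t_{12}t_{13}t_{23}(u\ot v\ot w)$ with $u,v,w$ arbitrary. Indeed, $t_{12}t_{13}t_{23}=\pm1\wedge t\wedge t^2$.

(iii) $E=t_{12}t_{13}(w\ot f\ot g)$ with $w$ arbitrary and $f,g,tf,tg\in L_k$, or a permutation of such a tensor. Here $2\Alt E=\Alt(w_{(1)}E')$, where $E'=t_{12}t_{13}(1\ot f\ot g-1\ot g\ot f)$. The tensor $E'$ is the determinant with rows $(1,t_{1i}f_{(i)},t_{1i}g_{(i)})$, so
\[
E'=t_{(1)}^2(1\wedge f\wedge g)-t_{(1)}(1\wedge tf\wedge g+1\wedge f\wedge tg)+1\wedge tf\wedge tg.
\]

The $K$ terms with $k=l$ are of kind (i). For $k\ne l$, put $x=a_k$, $y=b_l$, $\delta=k-l$ and $r=r_l-r_k$. Let $u=t+k$ and $v=t+l$, so that $\alpha=ux$ and $\beta=vy$ are digits. We have $\delta=u_{(1)}-v_{(2)}-t_{12}$, and also
\[
\delta=(uvr)_{(3)}=(u_{(1)}-t_{13})(v_{(2)}-t_{23})\,r_{(3)}.
\]
Combining these two identities gives
\begin{align*}
\delta^2\,x\ot y\ot1\ =\ &\delta\,\alpha\ot y\ot1-\delta\,x\ot\beta\ot1-t_{12}\,\alpha\ot\beta\ot r+t_{12}t_{13}\,x\ot\beta\ot r\\
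&+t_{12}t_{23}\,\alpha\ot y\ot r-t_{12}t_{13}t_{23}\,x\ot y\ot r.
\end{align*}
Divide by $\delta^2$ and expand $r=r_l-r_k$, to get ten terms.

Consider the term with $x\ot\beta\ot1$ and the four terms containing $r_k$. Apart from a rational coefficient, each depends on $l$ only through its second tensor factor. Fix $k$ and sum over $l\ne k$. Up to signs, we obtain five tensors of the form
\begin{gather*}
x\ot\beta'\ot1,\qquad t_{12}\,\alpha\ot\beta''\ot r_k,\qquad t_{12}t_{13}\,x\ot\beta''\ot r_k,\\
t_{12}t_{23}\,\alpha\ot y'\ot r_k,\qquad t_{12}t_{13}t_{23}\,x\ot y'\ot r_k,
\end{gather*}
where $\beta',\beta''$ are digits and $y'\in\mathcal R$. As $x=\alpha r_k$, the first three expand into $O(1)$ tensors of kind (i). The fourth is of kind (iii), and the fifth is of kind (ii).

The other five terms are handled in the same way, by fixing $l$ and summing over $k$. In total we obtain $O(K)$ elementary tensors.
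\end{proof}

Fix $K\ge10$ so large that $C_2K(10/K)^{3/2}\le1/4$. Consider the compact set of real points with $t\in[0,1]$, with all $a_k,b_k,c_k\in[-K,K]$, and with $a,b,c\in[\frac14,1]$. Each point defines a homomorphism $\mathcal R\to\R$.

At each point, apply Lemma~\ref{l:identity} and then Theorem~\ref{t:formal}, in a finite-dimensional subspace $V\subset\mathcal R$ containing all the elements involved. We get a formal tiling of $a\times b\times c$ that is valid on a compact neighborhood of the point, with all $B_i$ fat there. Finitely many of these neighborhoods cover our set. So there is a finite list of formal tilings, depending only on $K$, one of which applies at any given point. The sides of its tiles are then bounded above and below by positive constants depending only on $K$.

Now let $B$ be a fat box of large height $H$. Let $M$ be the least multiple of $K!$ with $M\ge e^{H/K}$. The numbers $q_k=1+kM$ for $1\le k\le K$ are pairwise coprime, and their product $Q$ exceeds $e^H$. Scale the primitive integer copy of $B$ by $\lfloor Qe^{-H}\rfloor/Q$, so that its sides $a,b,c$ lie in $\frac1Q\Z\cap[\frac14,1]$. By partial fractions, $a=\sum a_k$ with $a_k\in\frac1{q_k}\Z\cap[-K,K]$, and likewise for $b$ and $c$. Together with $t=1/M$, this is a point of our compact set. Take a tiling from the list that applies to it.

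At this point, the elements spanning the digits take values in $\frac1M\Z$, and $r_k=M/q_k$. Each $B_i$ is similar to a box whose sides are fixed elements of one $L_k$. Their values are bounded, with a common denominator $O_K(M^8)$. Hence $h(B_i)\le8\log M+O_K(1)\le9H/K$. All the $B_i$ together cost at most
\[
C_2K\cdot F(H)\,(10H/K)^{3/2}\le\tfrac14F(H)H^{3/2}
\]
cubes.

In a degenerate tile, one side is a fixed nonnegative rational combination of the other two. So the tile splits into at most two boxes, each with two sides in a fixed rational ratio, and hence into $O_K(1)$ bars. These have aspect ratio $O_K(1)$ and height $O_K(H)$. By \eqref{eq:sigma} and Theorem~\ref{t:bars}, the degenerate tiles together cost at most $C_K(\varepsilon F(H)+C'_\varepsilon)H^{3/2}$ cubes for large $H$, where $C_K$ does not depend on $\varepsilon$.

Take $\varepsilon=1/(4C_K)$. Then there are constants $H_0$ and $C_3$ such that $\kappa(B)\le(\frac12F(H)+C_3)H^{3/2}$ for every fat box of height $H\ge H_0$. Since $F$ is nondecreasing, $F(H)\le\max\{F(H_0),\frac12F(H)+C_3\}$ for all $H$. As $F(H)$ is finite, it is at most $\max\{F(H_0),2C_3\}$. \qed

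\subsection{Proof of Theorem~\ref{t:main}}
Put $B=b/c$ and $L=\max\{\log c,B\}$. Scale the box to have thickness $1$, and cut it into at most $a/b$ plates $x\times y\times1$ with $x,y\in\frac1c\Z\cap[B,2B]$. It suffices to show that each plate satisfies
\begin{equation}\label{eq:plate}
\kappa(x,y,1)\ll B^{1/2}L^{3/2}.
\end{equation}
For bounded $L$ there are finitely many plates, so assume that $L$ is large. By Theorem~\ref{t:fat} and \eqref{eq:fat}, a box of bounded aspect ratio and height at most $H$ now costs $O((1+H)^{3/2})$ cubes.

First we make the denominators smooth. Choose an even multiple $n$ of $c$ in $[2e^L,4e^L]$. Haselgrove \cite{Has} proved that every large odd integer $n'$ is a sum of three primes, each $(\frac13+o(1))n'$. Together with Bertrand's postulate, this shows that $n$ is a sum of four primes $P\asymp n$. Cut the plate into four layers of thickness $P/n$, and rescale each to thickness $1$. The new sides lie in $\frac1P\Z$.

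Apply Lemma~\ref{l:bilinear} to the zero residue, with $Y=P/2$ and $k=\lceil L^{0.9}\rceil$. We get three smooth numbers $Q_1,Q_2,Q_3$ of comparable size whose sum is divisible by $P$. Cut the layer in the proportion $Q_1:Q_2:Q_3$, and rescale again. It is thus enough to prove \eqref{eq:plate} when $x,y\ge1$, $x,y\asymp B$ and $x,y\in\frac1Q\Z$. Here $Q$ is a product of $2k$ distinct primes in $(z/2,z]$, and $h:=\log z\asymp L/k\asymp L^{0.1}$.

\begin{lemma}\label{l:wire}
Let $r\ll L$ be a positive integer, and let $x\in\frac1Q\Z\cap[r,4r)$. Then $\kappa(x,r,1)\ll r^{1/2}L^{3/2}$.
\end{lemma}

\begin{proof}
Suppose first that $r\le2k$. Group the primes of $Q$ into $r$ blocks of size $O(k/r)$. By partial fractions and shifts, $x=x_1+\dots+x_r+x'$, where each $x_j\in[\frac12,1)$ has denominator $e^{O(L/r)}$, and $x'\in\frac12\Z$ is nonnegative. Each box $x_j\times r\times1$ consists of $r$ fat boxes of height $O(L/r)$. The total cost is $O(r^2(L/r)^{3/2}+r^2)$, as required.

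Now suppose that $r>2k$. Put $w=r/k$, so that $2<w\ll h$, and let $\rho=\lceil(h/w)^{1/2}\rceil\asymp(h/w)^{1/2}$. Apply Lemma~\ref{l:bilinear} with $Y=z/2$ and with $\rho$ in place of $k$. Let $Z$ be the power of $2$ in $[100W/(wY),\,200W/(wY))$. As in Lemma~\ref{l:nice}, we can write $x$ as the sum of a remainder $x'\in\frac1Z\Z$ and $6k$ numbers
\[
\xi=\frac{u}{pZ}\in\Big[\frac w{400},\frac w{25}\Big],
\]
where $p\mid Q$ and $u$ is a product of $2\rho$ distinct primes, each at most $e^{h/\rho}$. The numbers $\xi$ add up to at most $r/4$, so $x'\ge1$. The box $x'\times r\times1$ splits into unit cubes and $r$ fat boxes of height $O(h)$. It costs $O(r^2+rh^{3/2})$ cubes, which is within the bound.

Since $\rho w\asymp h/\rho$, we can choose an integer $J\asymp h/\rho$ with $J\ge C_1h/\rho$ and $4\rho/J\le25/w$. Apply Lemma~\ref{l:strips} to $1/\xi\in\frac1u\Z$. The resulting strips have total width at most $4\rho/J\le1/\xi$, and we fill the rest of the rectangle $(1/\xi)\times1$ by squares of side $1/J$. After scaling, the rectangle $\xi\times1$ is tiled by squares with denominators $e^{O(h)}$ and sides
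\[
s\gg\xi/J\asymp(w/h)^{1/2}\asymp(r/L)^{1/2}.
\]
Over all $\xi$, these squares have total area at most $r$, so there are $O(L)$ of them. Each bar $s\times s\times r$ costs $O((rL)^{1/2}+h^{3/2})=O((rL)^{1/2})$ cubes. This proves the lemma.
\end{proof}

By cutting off integer lengths, we split our plate into $O(1)$ plates with both sides in $[r_0,2r_0)$, where $r_0\asymp B$ is a power of $2$. Consider a plate with both sides in $[2r,4r)$, for a power $r\ge1$ of $2$. Cut off a length $r$ or $2r$ in one direction and then in the other, so as to leave a plate with both sides in $[r,2r)$. The removed parts form at most four boxes of the kind in Lemma~\ref{l:wire}. Repeating this, we end with a fat box of height $O(L)$. The total cost is
\[
\ll\ L^{3/2}+\sum_{r=2^j\le r_0}r^{1/2}L^{3/2}\ \ll\ B^{1/2}L^{3/2}.
\]
This proves \eqref{eq:plate} and the theorem. \qed

\subsection{Proof of Proposition~\ref{p:lower}}\label{ss:lower}
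Consider a tiling by $n$ cubes with sides $s_1,\dots,s_n$. Each has volume at most $c^3$, so $n\ge ab/c^2$.

Put $q=b/\gcd(b,c)$. A generic cross-section parallel to the face $b\times c$ is a tiling by squares. By \cite[Thm~1]{Ken}, it has at least $\log_2q$ tiles. Integrating over the cross-sections and applying H\"older's inequality, we get
\[
a\log_2q\ \le\ \sum s_i\ \le\ n^{2/3}(abc)^{1/3},\qquad\text{so}\qquad n\ \ge\ \frac a{\sqrt{bc}}\,(\log_2q)^{3/2}.
\]
This proves the first statement.

If $\gcd(a,b,c)=1$, then $\gcd(a,b)\gcd(a,c)$ divides $a$. So one of $a/\gcd(a,b)$ and $a/\gcd(a,c)$ is at least $\sqrt a$. The same argument for the corresponding face proves the second statement. \qed

\section{Final remarks and open problems}

\subsection{}
Kenyon's planar construction uses only squares with integer sides. Our cubes have rational sides, and we do not know whether Theorem~\ref{t:main} holds for integer cubes. The difficulty is that our decompositions introduce auxiliary denominators.

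\subsection{}
Theorem~\ref{t:main} holds for all boxes, but it need not be sharp for long boxes in which $b$ and $c$ have a large common factor. For example, a bar $a\times c\times c$ splits into at most $a/c$ cubes and one fat box, so $\kappa(a,c,c)\le a/c+O((\log c)^{3/2})$. It would be interesting to know whether the order of $\kappa(a,c,c)$ depends on the prime factorization of $c$.

\subsection{}
In dimension $d\ge4$, it remains open whether Walters's lower bound $(\log n)^{d/2}$ is sharp. One obstacle to extending our proof is that a box with linearly dependent sides need not split into boxes with $d-1$ equal sides, see \cite[Thm~5]{FRRT}.

\subsection{}
We have not estimated the constant in Theorem~\ref{t:main}. It depends on the finite list of formal tilings in the proof of Theorem~\ref{t:fat}, which we obtained by compactness, and it is presumably very large.

\end{document}
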